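\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\meq}{{\equiv_m}}
\newcommand{\ET}{E_{\infty T}}

\title{Short proofs of the benchmark comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang recently settled the remaining Borel-reducibility questions among
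Gao's benchmark equivalence relations, and showed that unitary
equivalence of bounded operators lies strictly above measure
equivalence. We give a much shorter proof of these results at full
strength. One Gaussian average shows that neither $c_0$ nor $\ell_p$,
$p>2$, reduces to $\equiv_m$. One application of the Baire category
theorem shows that neither $c_0$ nor $\equiv_m$ reduces to
$\ell_\infty^+$. An antisymmetric function of pairs shows that
$E_{\infty T}$ reduces neither to $\ell_p$, $p<\infty$, nor to
$E_1^\omega$. The operator theorem follows from an iterated Lebesgue
decomposition and an infinite tensor product.
\end{abstract}

\section{Introduction}

\subsection{The problem and its history}
The difficulty of a classification problem is usually measured against
a short list of standard equivalence relations. Gao
\cite[Section~15.2]{Gao} drew up such a list and recorded the Borel
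reductions known among its members. Several pairs stayed undecided until
Wang \cite{Wang} completed the picture, adding to the list the universal
treeable relation $\ET$ and its countable power. The same paper proves
that measure classes cannot classify all bounded operators up to unitary
equivalence.

We reprove all eight main theorems of \cite{Wang} and its comparison
theorem. No result of that paper is assumed. The classical comparisons
that we quote are listed in Section~\ref{sec:inputs}, and each is also
an input to the original proof. Several ideas are Wang's, and we
identify them after each statement.

\subsection{Statements and the sources of the proofs}

\begin{theorem}[Sequence spaces and measure classes]\label{main:measure}
$c_0\nleq_B\meq$, and $\ell_p\nleq_B\meq$ for $2<p<\infty$.
\end{theorem}
Both questions appear in \cite[Sections~8.5 and~15.2]{Gao}. We keep
Wang's first step, which integrates a reduction into a single
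quasi-invariant measure. Wang then builds a complete Hilbertian metric
on the quasi-invariance group, identifies its topology, and refutes its
existence by a metric cotype inequality on finite tori \cite{MN}. We
instead exhibit one translation that preserves the measure class
although it should not. The estimate behind this is a Gaussian version
of the cotype inequality. Averaging a positive definite function in this
way is in the spirit of Aharoni--Maurey--Mityagin \cite{AMM}.

\begin{theorem}[Countable relations]\label{main:countable}
$E_\infty^\omega\leq_B c_0$. Moreover $\ET\nleq_B E_1^\omega$, and
$\ET\nleq_B\ell_p$ for $1\leq p<\infty$.
\end{theorem}
This answers questions of Kanovei \cite[Question~4.7]{Kanovei}; Thomas
\cite[Theorem~6.12]{Thomas} had shown that $E_\infty\nleq_B\ell_2$. The
reduction to $c_0$ in \cite{Wang} is already short, and we reproduce it
with only cosmetic changes. For the nonreductions we follow Wang in
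using spectral gap, but we work with pairs of points. This removes the
medians, the $L^p$ Poincar\'e inequality and the double limit, and it
covers $E_1^\omega$ without Miller's theorem on measure hyperfiniteness.
Transferring spectral gap by the Mazur map is a known device
\cite{BFGM}, and the case of $E_1$ is a form of the classical strong
ergodicity argument \cite{JS}.

\begin{theorem}[The jump of $\ell_\infty$]\label{main:jump}
$c_0\nleq_B\ell_\infty^+$ and $\meq\nleq_B\ell_\infty^+$.
\end{theorem}
Wang gives two separate category arguments, the second on a specially
constructed Polish space of densities. Both join nearby points by chains
of bounded length, a bounded form of Hjorth's local orbits
\cite{HjorthBook}. We keep the chains but take them inside a countable
subgroup, so that the intermediate points are automatically points of
continuity. We also replace $\equiv_m$ by a coset relation below it.
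One criterion then gives both statements.

\begin{theorem}[Operators and representations]\label{main:operators}
${\approx^+_\Z}\sim_B\meq<_B{\approx^+_{F_\infty}}\sim_B{\simeq_u}$.
\end{theorem}
The strict inequality answers Ding--Gao \cite{DingGao} and Thomas
\cite[Question~8.2]{Thomas}. The strategy is Wang's: module dimension
detects the sum of an $\ell_1$ sequence, whereas measure classes cannot,
because $(e_0-e_n)/m$ is small in $\ell_1$ and tends coordinatewise to an
$m$th root of $e_0$. We carry out both halves differently. Finitely many
Lebesgue decompositions replace the nonsingular ergodic decomposition
and the analysis of Hellinger affinity. A Gaussian measure makes the
solenoidal compactification unnecessary. An infinite tensor product
replaces the restricted product measure, its ergodicity proof, and the
crossed product with its trace-scaling automorphisms.

\subsection{The benchmark order}
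Let $\preceq$ be the partial order generated by the following arrows,
where $1\leq r<s<\infty$:
\begin{equation}\label{eq:arrows}
\begin{gathered}
\id(\N)\to\id(2^\N)\to E_0\to E_0^\omega\to\ET^\omega\to
 E_\infty^\omega\to{=^+}\to E_1^+\to\ell_\infty^+,\\
E_0\to\ET\to E_\infty\to E_\infty^\omega\to c_0,\qquad
 \ET\to\ET^\omega,\qquad E_\infty\to\ell_\infty,\\
E_0\to E_1\to E_1^\omega\to E_1^+,\qquad
 E_0^\omega\to E_1^\omega,\qquad E_1\to\ell_\infty,\\
E_0\to\ell_r\to\ell_s\to\ell_\infty\to\ell_\infty^+,\qquad
 \ell_2\to\meq,\qquad {=^+}\to\meq.
\end{gathered}
\end{equation}
The relations occurring here form the \emph{benchmark family}. The order
$\preceq$ is the one recorded by the matrix and parameter rules of
\cite[Section~1.3]{Wang}.

Section~\ref{sec:prelim} fixes notation and proves two lemmas on
measures. Section~\ref{sec:inputs} deduces from
Theorems~\ref{main:measure}--\ref{main:jump} that $\preceq$ coincides
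with $\leq_B$. Sections~\ref{sec:measure}--\ref{sec:operators} prove the
four theorems in turn and are independent of one another.

\section{Preliminaries}\label{sec:prelim}

\subsection{The relations}
A \emph{homomorphism} from $E$ to $F$ sends $E$-equivalent points to
$F$-equivalent points. It is a \emph{reduction} if it also sends
inequivalent points to inequivalent points. We write $E\leq_B F$ when a
Borel reduction exists, and define $<_B$ and $\sim_B$ accordingly.
The power $E^\omega$ compares sequences term by term. The jump $E^+$
identifies two sequences when they meet the same $E$-classes, and $=^+$
is the jump of $\id(2^\N)$.

For a subgroup $H$ of an abelian group $K$, the relation $x-y\in H$ is
denoted $K/H$. As in \cite{Gao}, $\R^\N/\ell_p$ and $\R^\N/c_0$ are
abbreviated to $\ell_p$ and $c_0$. The unit vectors of $\R^\N$ are
$e_0,e_1,\ldots$, and $\T=\R/2\pi\Z$. Eventual equality on $2^\N$ and on
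$(2^\N)^\N$ is denoted $E_0$ and $E_1$. The shift of the free group
$\F_2=\langle a,b\rangle$ on $2^{\F_2}$ induces $E_\infty$, and $\ET$ is
the restriction of $E_\infty$ to the free part $X_T$.

Two measures are \emph{equivalent}, written $\mu\equiv_m\nu$, if they
have the same null sets. As a benchmark, $\equiv_m$ is taken on the Borel
probabilities on $2^\N$; any other uncountable Polish space gives an
isomorphic relation. On a fixed separable infinite-dimensional Hilbert
space $\Hil$, unitary equivalence is denoted $\simeq_u$ for bounded
operators and $\approx^+_\Gamma$ for unitary representations of a
countable group $\Gamma$. The latter superscript is not a jump. Borel
structures are generated by matrix coefficients, and $F_\infty$ is the
free group of countably infinite rank.

\subsection{Translates of a measure}
Let a Polish abelian group act continuously on a Polish space $Z$. The
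total variation norm of a finite signed measure $\rho$ is
$\|\rho\|=\sup\int u\,d\rho$, taken over continuous $u:Z\to[-1,1]$. By
dominated convergence, for finite measures $\rho$ and $\sigma$,
\begin{equation}\label{eq:lsc}
 g_n\to g\quad\Longrightarrow\quad
 \|g_*\rho-\sigma\|\leq\liminf_n\|(g_n)_*\rho-\sigma\|.
\end{equation}
The next lemma is the averaging step of \cite[Section~4.2]{Wang}, with
Haar measure replaced by a quasi-invariant one. The lemma after it is
standard; compare \cite{HMP}.

\begin{lemma}\label{lem:average}
Let $\lambda$ be a probability on a Polish abelian group $K$, and let
$x\mapsto\mu_x$ be a Borel map from $K$ to the probabilities on $2^\N$.
Let $K$ act on $K\times2^\N$ by translating the first coordinate, and put
\[
 M=\int\delta_x\otimes\mu_x\,d\lambda(x).
\]
If $g_*\lambda\equiv_m\lambda$, then $g_*M\equiv_m M$ if and only if
$\mu_{x-g}\equiv_m\mu_x$ for $\lambda$-almost every $x$.
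\end{lemma}
\begin{proof}
Since $g_*\lambda\equiv_m\lambda$, the measure $g_*M$ is equivalent to
$M'=\int\delta_x\otimes\mu_{x-g}\,d\lambda(x)$. If almost all fibers are
equivalent, then $M'$ and $M$ have the same null sets. Conversely, let
$M'=rM$ with $r>0$ Borel. Testing on sets $A\times B$, with $A$ Borel and
$B$ one of the countably many clopen sets, gives
$\mu_{x-g}=r(x,\cdot)\mu_x$ for almost every $x$.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let a Polish abelian group $H$ act continuously on a Polish space, and
let $M$ be a probability with $h_*M\equiv_m M$ for all $h\in H$. Then
$\|h_*M-M\|\to0$ as $h\to0$ in $H$.
\end{lemma}
\begin{proof}
The set $S=\{h:\|h_*M-M\|\leq\varepsilon\}$ is closed by \eqref{eq:lsc}.
The orbit of $M$ lies in the separable space $L^1(M)$, and $H$ acts on it
isometrically. So countably many translates of $S$ cover $H$, and $S$ has
interior by Baire's theorem. Hence $S-S$ is a neighborhood of $0$, and on
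it $\|h_*M-M\|\leq2\varepsilon$.
\end{proof}

\section{The comparison theorem and its classical inputs}\label{sec:inputs}

\begin{theorem}[Complete comparison]\label{thm:order}
For $E$ and $F$ in the benchmark family, $E\leq_B F$ if and only if
$E\preceq F$.
\end{theorem}
This is \cite[Theorem~3.1]{Wang}. Theorems~1.1--1.6 of that paper can be
read off from it, and its Theorems~1.7 and~1.8 are our
Theorem~\ref{main:operators}.

\subsection{Known reductions and nonreductions}
Apart from $E_\infty^\omega\to c_0$, every arrow in \eqref{eq:arrows} is
a classical Borel reduction. The arrows between finite exponents are due
to Dougherty--Hjorth \cite{DH}, and those into $\ell_\infty$ follow from
Rosendal's theorem \cite{Rosendal}. For the arrows into $\equiv_m$ see
\cite{Kakutani} and \cite[Section~8.5]{Gao}. The others follow from
universality of $\ET$ and $E_\infty$ \cite{JKL} and from elementary
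properties of powers and jumps \cite[Section~15.2]{Gao}. The spectral
theorem gives
\begin{equation}\label{eq:spectral}
 \meq\sim_B{\approx^+_\Z};
\end{equation}
see \cite[Section~8.5]{Gao} and \cite[Section~8]{Thomas}. We also use the
following published nonreductions.
\begin{enumerate}
\item[(a)] $\id(2^\N)\nleq_B\id(\N)$ and $E_0\nleq_B\id(2^\N)$ \cite{Gao}.
\item[(b)] $E_0^\omega\nleq_B\ell_\infty$ \cite[Theorem~8.5.2]{Gao}.
\item[(c)] $E_1$ reduces to no orbit relation of a Polish group action
\cite[Theorem~4.2]{KL}. This applies to $c_0$, to $\ell_r$ for
$r<\infty$, and by \eqref{eq:spectral} to $\equiv_m$.
\item[(d)] $\ell_1\nleq_B c_0$ \cite{HjorthBanach} and
$\ell_1\nleq_B E_1^+$ \cite{KR}.
\item[(e)] $\ell_s\nleq_B\ell_r$ for $1\leq r<s<\infty$ \cite{DH}.
\item[(f)] $E_\infty\nleq_B\ET^\omega$ \cite[Section~3.7]{JKL}.
\item[(g)] ${=^+}\nleq_B c_0$, since $c_0$ is an orbit relation of an
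abelian Polish group \cite{KR}.
\end{enumerate}

\subsection{Deduction of the order}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
By the above and Theorem~\ref{main:countable}, $E\preceq F$ implies
$E\leq_B F$. The converse is trivial for $E=\id(\N)$. For the other
sources we proceed down Table~\ref{tab:order}. Inspection of
\eqref{eq:arrows} shows that each row has the following property: if $F$
is $\preceq$-above every entry of the second column but $E\not\preceq F$,
then $F$ is $\preceq$-below some entry of the third column.

Suppose $E\leq_B F$. The entries of the second column reduce to $E$ and
have already been treated, so $F$ is $\preceq$-above all of them. If
$E\not\preceq F$, then $E$ reduces to an entry of the third column. This
contradicts the result named in the last column.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Source $E$ & Earlier sources below $E$ & Targets to exclude & Reason\\
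\midrule
$\id(2^\N)$ & $\id(\N)$ & $\id(\N)$ & (a)\\
$E_0$ & $\id(2^\N)$ & $\id(2^\N)$ & (a)\\
$E_0^\omega$ & $E_0$ & $\ell_\infty$ & (b)\\
$\ET$ & $E_0$ & $E_1^\omega$, $\ell_r$ ($r<\infty$)
   & Theorem~\ref{main:countable}\\
$E_1$ & $E_0$ & $c_0$, $\meq$, $\ell_r$ ($r<\infty$) & (c)\\
$\ell_1$ & $E_0$ & $c_0$, $E_1^+$ & (d)\\
$\ell_s$ ($1<s<\infty$) & $\ell_1$ & $\ell_r$ ($r<s$); $\meq$ if $s>2$
   & (e), Theorem~\ref{main:measure}\\
$E_\infty$ & $\ET$ & $\ET^\omega$ & (f)\\
$\ET^\omega$ & $\ET$, $E_0^\omega$ & none & \\
$E_\infty^\omega$ & $E_\infty$, $E_0^\omega$ & none & \\
$=^+$ & $E_\infty^\omega$ & $c_0$ & (g)\\
$c_0$ & $E_\infty^\omega$ & $\meq$, $\ell_\infty^+$
   & Theorems~\ref{main:measure}, \ref{main:jump}\\
$\meq$ & $=^+$, $\ell_2$ & $\ell_\infty^+$ & Theorem~\ref{main:jump}\\
$\ell_\infty$ & $E_1$, $\ell_1$ & none & \\
$E_1^\omega$ & $E_1$, $E_0^\omega$ & none & \\
$E_1^+$ & $E_1$, $=^+$ & none & \\
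$\ell_\infty^+$ & $\ell_\infty$, $E_1^+$ & none & \\
\bottomrule
\end{tabular}
\caption{The nonreductions that determine the order.}\label{tab:order}
\end{table}

\section{Sequence spaces and measure equivalence}\label{sec:measure}

A reduction of $c_0$ is in particular a homomorphism from $\ell_3$, and
$\ell_p\subseteq c_0$ for finite $p$. So both parts of
Theorem~\ref{main:measure} follow from the next statement.

\begin{proposition}\label{prop:halfturn}
Let $2<p<\infty$, and let $f$ be a Borel homomorphism from $\ell_p$ to
$\equiv_m$. Then $f(u)\equiv_m f(v)$ for some $u,v\in\R^\N$ with
$u-v\notin c_0$.
\end{proposition}
\begin{proof}
For $x\in\T^\N$ put $\mu_x=f((\cos x_n)_n)$, and form the measure $M$ of
Lemma~\ref{lem:average} using Haar measure. The Banach space $\ell_p$
acts through the quotient map to $\T^\N$. Since cosine is Lipschitz,
$h_*M\equiv_m M$ for every $h\in\ell_p$. The formula
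$(U_h\eta)(z)=\sqrt{(dh_*M/dM)(z)}\;\eta((-h)\cdot z)$ therefore defines
a unitary representation of $\ell_p$ on $L^2(M)$. Put
\[
 \psi(h)=1-\langle U_h1,1\rangle=\tfrac12\|U_h1-1\|_2^2\in[0,1].
\]
The inequality $(\sqrt t-1)^2\leq|t-1|$ and Cauchy--Schwarz give
\begin{equation}\label{eq:hellinger}
 2\psi(h)\leq\|h_*M-M\|\leq2\sqrt{2\psi(h)}.
\end{equation}
By Lemma~\ref{lem:continuity}, $\psi(h)\to0$ as $\|h\|_p\to0$.

Restrict to the span $\R^n$ of $e_0,\ldots,e_{n-1}$. There $1-\psi$ is
real, positive definite, continuous, and $2\pi$-periodic in each
variable. By Bochner's theorem,
\[
 \psi(h)=\sum_{k\in\Z^n}a_k\bigl(1-\cos(k\cdot h)\bigr),
 \qquad a_k\geq0,\quad\sum_k a_k=1.
\]
Let $\xi_n$ be a centered Gaussian vector in $\R^n$ with covariance
$(2/n)I$. Let $t_k$ be the proportion of odd entries of $k$, so that
$t_k\leq\min\{1,\|k\|_2^2/n\}$. As $t\leq2(1-e^{-t})$ on $[0,1]$,
\[
 \frac1n\sum_{j<n}\psi(\pi e_j)=\sum_k2a_kt_k
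 \leq4\sum_k a_k\bigl(1-e^{-\|k\|_2^2/n}\bigr)=4\,\E\,\psi(\xi_n).
\]
Now $\E\|\xi_n\|_p^p=C_p\,n^{1-p/2}\to0$, because $p>2$. Since $\psi$ is
bounded and tends to $0$ at $0$, it follows that $\E\,\psi(\xi_n)\to0$.
Hence $\liminf_j\psi(\pi e_j)=0$. By \eqref{eq:hellinger} there are
$j_1<j_2<\cdots$ with $\|(\pi e_{j_i})_*M-M\|\leq2^{-i}$.

The sums $g_l=\sum_{i\leq l}\pi e_{j_i}$ converge in $\T^\N$ to an
element $g$ with $2g=0$. The triangle inequality and \eqref{eq:lsc} give
$\|g_*M-(g_l)_*M\|\leq2^{-l}$. Each $(g_l)_*M$ is equivalent to $M$, so
$g_*M\ll M$. Translating by $g$ gives $M\ll g_*M$. By
Lemma~\ref{lem:average}, $\mu_{x-g}\equiv_m\mu_x$ for almost every $x$.
But $u=(\cos x_n)_n$ and $v=(\cos(x_n-g_n))_n$ differ by $2\cos x_{j_i}$
at $j_i$, and for almost every $x$ these numbers do not tend to zero.
\end{proof}

\section{Countable relations}\label{sec:countable}

The two propositions of this section prove Theorem~\ref{main:countable}.

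\subsection{The reduction to \texorpdfstring{$c_0$}{c0}}
The construction is that of \cite[Section~5.1]{Wang}. It uses the fact
that a Borel graph of bounded degree has a proper Borel coloring with
finitely many colors \cite[Proposition~4.6]{KST}.

\begin{proposition}
$E_\infty^\omega\leq_B c_0$.
\end{proposition}
\begin{proof}
For $x,y\in2^{\F_2}$, let $d(x,y)\in\N\cup\{\infty\}$ be the least length
of a word carrying $x$ to $y$. For each $n\geq1$, color the graph
$0<d(x,y)\leq2n$. Refining the colorings, we get finite Borel partitions
$P_1,P_2,\ldots$, each finer than the last and together separating
points, such that distinct points in a cell of $P_n$ are more than $2n$
apart. Define the Borel map
\[
 f(x)=\bigl(\min\{1,d(x,C)/n\}\bigr)_{n\geq1,\ C\in P_n}.
\]
If $d(x,y)<\infty$, the finitely many coordinates of level $n$ in
$f(x)-f(y)$ are at most $d(x,y)/n$ in absolute value. So
$f(x)-f(y)\in c_0$.

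Conversely, suppose $f(x)-f(y)\in c_0$, and let $C_n\in P_n$ contain $x$.
For all large $n$ there is $z_n\in C_n$ with $d(y,z_n)<n$. The points
$z_n$ and $z_{n+1}$ both lie in $C_n$ and are less than $2n$ apart, so
they are equal. The eventual value of $z_n$ lies in every $C_n$, so it is
$x$. Thus $d(x,y)<\infty$, and $f$ reduces $E_\infty$ to $c_0$.

Since $f$ is bounded, $(x_i)_i\mapsto(2^{-i}f(x_i))_i$, listed as one
sequence, reduces $E_\infty^\omega$ to $c_0$.
\end{proof}

\subsection{Antisymmetry and spectral gap}
Let $\mu$ be the fair product measure on $2^{\F_2}$. The free part $X_T$
is conull. Let $\F_2$ act diagonally on $\Omega=X_T\times X_T$, with the
measure $\mu^2$. The nonconstant Walsh functions, indexed by the nonempty
finite subsets of $\F_2\times\{0,1\}$, form an orthonormal basis of the
mean-zero functions in $L^2(\Omega)$. The group permutes them freely,
because it is torsion-free. So this representation is a multiple of the
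regular one. Nonamenability of $\F_2$ gives a constant $C$ such that
\begin{equation}\label{eq:gap}
 \int\|u\|_2^2\,d\mu^2\leq
 C\sum_{s\in\{a,b\}}\int\|u\circ s-u\|_2^2\,d\mu^2
\end{equation}
for scalar $u$ of mean zero. Summing over coordinates extends this to
mean-zero $u\in L^2(\Omega;\ell_2)$.

We also use the Mazur map
$\theta(w)=(\operatorname{sgn}(w_i)|w_i|^{p/2})_i$. For $1\leq p<\infty$
it is an odd, uniformly continuous map from the unit sphere of $\ell_p$
to that of $\ell_2$ \cite[Theorem~9.1]{BL}.

\begin{proposition}
Let $f$ be a Borel homomorphism from $\ET$ to $E_1^\omega$, or to
$\ell_p$ with $1\leq p<\infty$. Then $f(x)$ and $f(y)$ are equivalent for
$\mu^2$-almost every $(x,y)$. In particular, $f$ is not a reduction.
\end{proposition}
\begin{proof}
The last assertion follows from the first, since $\mu^2(\ET)=0$. By
treating coordinates separately, we may replace $E_1^\omega$ by $E_1$.
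Let $S\subseteq\Omega$ be the set of pairs with inequivalent images. It
is Borel, symmetric and $\F_2$-invariant. It suffices to find Borel maps
$u_N$ from $S$ to the unit ball of $\ell_2$ such that
$u_N(y,x)=-u_N(x,y)$ and, for every $\omega\in S$ and $s\in\{a,b\}$,
\[
 \|u_N(\omega)\|_2\to1,\qquad \|u_N(s\omega)-u_N(\omega)\|_2\to0 .
\]
Indeed, extend $u_N$ by zero. It has mean zero by antisymmetry, so
\eqref{eq:gap} and bounded convergence give $\mu^2(S)=0$.

For the target $E_1$, fix a Borel linear order on $(2^\N)^\N$. When
$(x,y)\in S$, the tails of $f(x)$ and $f(y)$ from position $N$ onward are
distinct. Let $u_N(x,y)$ be $e_0$ if the first tail is the smaller, and
$-e_0$ otherwise. Then $u_N(s\omega)=u_N(\omega)$ for all large $N$.

For the target $\ell_p$, let $v_N(x,y)$ be the truncation of $f(x)-f(y)$
to its first $N$ coordinates. For $\omega=(x,y)\in S$ we have
$\|v_N(\omega)\|_p\to\infty$, whereas
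\[
 \|v_N(s\omega)-v_N(\omega)\|_p\leq
 \|f(sx)-f(x)\|_p+\|f(sy)-f(y)\|_p<\infty .
\]
So the normalizations of $v_N(s\omega)$ and $v_N(\omega)$ differ by
$o(1)$ in $\ell_p$. Take $u_N=\theta(v_N/\|v_N\|_p)$, with $u_N=0$ where
$v_N=0$.
\end{proof}

\section{The jump of bounded difference}\label{sec:jump}

\subsection{A criterion for coset relations}
Let $K$ be a Polish abelian group with a compatible invariant metric, and
let $|x|$ be the distance from $x$ to $0$. Let $H$ be a proper subgroup
carrying a finer Polish group topology. Let $Q\leq H$ be a countable
subgroup that is dense both in $H$ and in $K$. Consider the following
condition.
\begin{enumerate}
\item[($*$)] For every neighborhood $V$ of $0$ in $H$ there is $m$ such
that every $q\in Q$ is a sum $v_1+\cdots+v_m$ of elements of $V\cap Q$
with $|v_1+\cdots+v_i|\leq|q|$ for all $i\leq m$.
\end{enumerate}

\begin{proposition}\label{prop:chains}
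Assume $(*)$. Then every Borel homomorphism $F=(F_k)_{k\in\N}$ from $K/H$
to $\ell_\infty^+$ maps a comeager set into one class. Hence
$K/H\nleq_B\ell_\infty^+$.
\end{proposition}
\begin{proof}
The Borel map $F$ is continuous on a dense $G_\delta$ set $D\subseteq K$.
After intersecting countably many translates, we may assume $D+Q=D$. Call
an open set $O\subseteq K$ \emph{$k$-good} if $F_k(O\cap D)$ lies in one
$\ell_\infty$-class. We claim that, for each $k$, every nonempty open
$A\subseteq K$ contains a nonempty $k$-good set.

The set $Y=\{(x,h)\in A\times H:x\in D,\ x+h\in D\}$ is a nonempty
$G_\delta$ subset of $K\times H$. Since $F$ is a homomorphism, $Y$ is
covered by the relatively closed sets
\[
 Y_{l,n}=\{(x,h)\in Y:\|F_k(x)-F_l(x+h)\|_\infty\leq n\},
 \qquad l,n\in\N.
\]
Baire's theorem gives $l$, $n$ and nonempty open sets $U\subseteq A$ and
$W\subseteq H$ with $Y\cap(U\times W)\subseteq Y_{l,n}$. Put $V=W-W$.
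Suppose $v\in V$ and $x,x+v\in U\cap D$. The open set $W\cap(W+v)$ is
nonempty, so it contains some $h\in Q$. Both $(x,h)$ and $(x+v,h-v)$ lie
in $Y\cap(U\times W)$, and they have the same sum. Therefore
\begin{equation}\label{eq:step}
 \|F_k(x)-F_k(x+v)\|_\infty\leq2n.
\end{equation}

Take $m$ from $(*)$ for this $V$, and take an open ball $O\subseteq U$
centered at some $x\in D$. If $q\in Q$ and $x+q\in O$, then all the points
$x+v_1+\cdots+v_i$ given by $(*)$ lie in $O\cap D$. So \eqref{eq:step}
yields $\|F_k(x)-F_k(x+q)\|_\infty\leq2mn$. The points $x+q$ are dense in
$O$, and $F_k$ is continuous on $D$. Hence
$\|F_k(x)-F_k(y)\|_\infty\leq2mn$ for all $y\in O\cap D$, which proves
the claim.

It follows that the set $G$ of points of $D$ that lie in a $k$-good set
for every $k$ is comeager. Let $x,y\in G$ and $k\in\N$. Choose a $k$-good
set $O$ containing $x$, and $q\in Q$ with $y+q\in O$. Then $F_k(x)$ is
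$\ell_\infty$-equivalent to $F_k(y+q)$, which is equivalent to some row
of $F(y)$. By symmetry, $F(x)\mathrel{\ell_\infty^+}F(y)$.

Finally, a coset of $H$ has a disjoint translate, so it cannot contain
the comeager set $G$. Thus $F$ is not a reduction.
\end{proof}

\subsection{Two applications}
\begin{proof}[Proof of Theorem~\ref{main:jump}]
For $c_0$, take $K=\T^\N$ with $|x|=\sum_n2^{-n}|x_n|_\T$, where
$|\cdot|_\T$ is arc distance to $0$. Let $H$ be the group of null
sequences with the supremum metric. Let $Q$ consist of the finitely
supported sequences of rational multiples of $\pi$. Given $q\in Q$,
represent its entries in $[-\pi,\pi]$ and put $v_i=q/m$. These steps have
supremum norm at most $\pi/m$, and $|iq/m|\leq|q|$ for $i\leq m$. So
$(*)$ holds. The map $x\mapsto(\cos x_n,\sin x_n)_n$ reduces $K/H$ to
$c_0$, and Proposition~\ref{prop:chains} gives
$c_0\nleq_B\ell_\infty^+$.

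For $\equiv_m$, regard $2^\N$ as the group $(\Z/2)^\N$, and let
$\Fin=\{s_0,s_1,\ldots\}$ be its subgroup of finitely supported
sequences. Let $K$ be the Polish group of measurable maps
$x:[0,1]\to2^\N$, modulo Lebesgue null sets, with
\[
 |x|=\int_0^1\sum_n2^{-n}x(t)_n\,dt.
\]
Let $H$ be the subgroup of $\Fin$-valued maps. It is Polish when the
distance between two maps is the measure of the set where they differ.
Let $Q\leq H$ consist of the step functions with rational break points.
Given $q\in Q$, let $v_i$ agree with $q$ on $[(i-1)/m,i/m)$ and vanish
elsewhere. Each $v_i$ is within $1/m$ of $0$ in $H$, and the partial sums
are restrictions of $q$. So $(*)$ holds, and $K/H\nleq_B\ell_\infty^+$.

It remains to reduce this $K/H$ to $\equiv_m$. Define probabilities on
$[0,1]\times2^\N$, depending weakly continuously on $x\in K$, by
\[
 \mu_x=\sum_{i\geq0}2^{-i-1}\int_0^1\delta_{(t,\,x(t)+s_i)}\,dt .
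\]
A Borel set is $\mu_x$-null exactly when, for almost every $t$, its
section at $t$ misses the coset $x(t)+\Fin$. So $x-y\in H$ implies
$\mu_x\equiv_m\mu_y$. Conversely, the set
$\{(t,z):z\notin x(t)+\Fin\}$ is $\mu_x$-null, and it is $\mu_y$-null
only if $x-y\in H$.
\end{proof}

\section{Unitary equivalence}\label{sec:operators}

Let $\ell_1^0$ be the Banach space of those $h\in\ell_1$ with
$\sum_nh_n=0$. We show that a measure class invariant under $\ell_1^0$ is
also invariant under $e_0$, and that the analogous statement for
representations fails.

\subsection{Measure classes do not detect the sum}
\begin{proposition}\label{prop:sum}
If $x\mapsto\mu_x$ is a Borel homomorphism from $\R^\N/\ell_1^0$ to
$\equiv_m$, then $\mu_{x-e_0}\equiv_m\mu_x$ for some $x$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the product of standard Gaussian measures on $\R^\N$. It
is equivalent to its translates by elements of $\ell_2$ \cite{Kakutani}.
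Form $M$ as in Lemma~\ref{lem:average}. By that lemma it suffices to
prove $(e_0)_*M\equiv_m M$.

Call a finite measure $\rho$ on $\R^\N\times2^\N$ \emph{stable} if
$h_*\rho\equiv_m\rho$ for all $h\in\ell_1^0$. The measure $M$ is stable,
and so are all its translates. Lebesgue decomposition commutes with
translation, and the classes of the two parts depend only on the classes
of the two given measures. So decomposing one stable measure with respect
to another produces two stable measures.

Fix $\epsilon=\pm1$ and $m\geq1$. Put $g=\epsilon e_0/m$ and
$M_k=(kg)_*M$. Starting from $\rho_0=M$, decompose successively
\[
 \rho_{k-1}=\rho_k+\sigma_k,\qquad\rho_k\ll M_k,\qquad\sigma_k\perp M_k
 \qquad(k=1,\ldots,m).
\]
Since $\sigma_k\leq\rho_{k-1}\ll M_{k-1}$, we have $g_*\sigma_k\ll M_k$,
and therefore
\begin{equation}\label{eq:singular}
 g_*\sigma_k\perp\sigma_k.
\end{equation}
The measures $\sigma_1,\ldots,\sigma_m,\rho_m$ are stable and mutually
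singular, and their sum is $M$. Hence
\[
 \sum_{k=1}^m\|h_*\sigma_k-\sigma_k\|\leq\|h_*M-M\|
 \qquad(h\in\ell_1^0).
\]
Take $h=\epsilon(e_0-e_n)/m$, which has $\ell_1$-norm $2/m$ and tends to
$g$ in $\R^\N$ as $n\to\infty$. By \eqref{eq:singular} and
\eqref{eq:lsc},
\[
 2\|M-\rho_m\|=2\sum_{k=1}^m\|\sigma_k\|
 =\sum_{k=1}^m\|g_*\sigma_k-\sigma_k\|
 \leq\sup_{h\in\ell_1^0,\ \|h\|_1\leq2/m}\|h_*M-M\|.
\]
By Lemma~\ref{lem:continuity}, the right side tends to $0$ as
$m\to\infty$. For every $m$ we have
$\rho_m\ll M_m=(\epsilon e_0)_*M$. Thus $M\ll(\epsilon e_0)_*M$. The two
choices of sign together give $(e_0)_*M\equiv_m M$.
\end{proof}

\subsection{Representations detect the sum}
We use three textbook facts on von Neumann algebras
\cite[Chapter~V and Section~XIV.1]{Takesaki}.
\begin{enumerate}
\item[(i)] Let $(N,\tau)$ be a $\mathrm{II}_\infty$ factor with its
trace. It contains an increasing family of projections $(p_t)_{t\in\R}$
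with $\tau(p_t)=e^t$. The commutant of $N$ acting on the left of
$L^2(N,\tau)p_t$ is the $\mathrm{II}_1$ factor of right multiplications
by $p_tNp_t$.
\item[(ii)] The commutant of an infinite tensor product of von Neumann
algebras, formed along a sequence of unit vectors, is the tensor product
of the commutants. A tensor product of $\mathrm{II}_1$ factors along
trace vectors is a $\mathrm{II}_1$ factor, and the product vector gives
its trace.
\item[(iii)] If the commutant of a representation is a $\mathrm{II}_1$
factor, then two subrepresentations are unitarily equivalent exactly when
their projections have the same trace.
\end{enumerate}

\begin{proposition}\label{prop:tensor}
There is a Borel family $(\pi_x)_{x\in\R^\N}$ of unitary representations
of $F_\infty$ on $\Hil$ such that, whenever $x-y\in\ell_1$, the
representations $\pi_x$ and $\pi_y$ are unitarily equivalent if and only
if $x-y\in\ell_1^0$.
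\end{proposition}
\begin{proof}
Take $N$ as in (i) with separable predual, and a countable group $\Gamma$
of unitaries generating $N$. We construct representations of the
countable group $\Lambda=\bigoplus_{n\in\N}\Gamma$. Composing them with a
surjection $F_\infty\to\Lambda$ then proves the proposition.

The unit vector $\xi_t=e^{-t/2}p_t$ is cyclic for the left action of
$\Gamma$ on $\Hil_t=L^2(N,\tau)p_t$, and it is a trace vector for the
commutant. Let $\pi_x$ be the product representation of $\Lambda$ on
$\Hil_x=\bigotimes_n(\Hil_{x_n},\xi_{x_n})$. The vector
$\xi_x=\bigotimes_n\xi_{x_n}$ is cyclic, with coefficient function
\[
 \varphi_x(\gamma)=\langle\pi_x(\gamma)\xi_x,\xi_x\rangle
 =\prod_n\langle\gamma_n\xi_{x_n},\xi_{x_n}\rangle .
\]
By (i) and (ii), the commutant of $\pi_x$ is a $\mathrm{II}_1$ factor
whose trace is given by $\xi_x$. In particular $\Hil_x$ is
infinite-dimensional. Only finitely many terms of the product differ from
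$1$, and $\|p_t-p_s\|_2^2=|e^t-e^s|$, so $\varphi_x(\gamma)$ is continuous
in $x$. Apply Gram--Schmidt to the vectors $\pi_x(\gamma)\xi_x$ in a fixed
order, skipping dependent ones. This identifies $\Hil_x$ with $\Hil$ so
that all matrix coefficients are Borel in $x$.

Now let $x-y\in\ell_1$, and put $z_n=\max\{x_n,y_n\}$. Let $q_n$ be right
multiplication by $p_{x_n}$ on $\Hil_{z_n}$. It is a projection, and
$q_n\xi_{z_n}=e^{(x_n-z_n)/2}\xi_{x_n}$. The projections
$q_0\otimes\cdots\otimes q_n\otimes1$ decrease to a projection $P_x$ in
the commutant of $\pi_z$. Passing to the limit gives
\[
 \langle\pi_z(\gamma)P_x\xi_z,P_x\xi_z\rangle
 =\exp\Bigl(\sum_n(x_n-z_n)\Bigr)\,\varphi_x(\gamma)
 \qquad(\gamma\in\Lambda).
\]
Thus $P_x$ has trace $\exp\sum_n(x_n-z_n)$, which is positive because
$x-z\in\ell_1$. The vector $P_x\xi_z$ is cyclic for $\pi_z$ on
$P_x\Hil_z$, and after normalization its coefficient function is
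$\varphi_x$. So this subrepresentation is equivalent to $\pi_x$. In the
same way, $\pi_y$ is the subrepresentation of $\pi_z$ given by a
projection of trace $\exp\sum_n(y_n-z_n)$. By (iii), the two are
equivalent exactly when $\sum_n(x_n-y_n)=0$.
\end{proof}

\subsection{Passing to a single operator}
\begin{proof}[Proof of Theorem~\ref{main:operators}]
The first equivalence is \eqref{eq:spectral}, and a surjection
$F_\infty\to\Z$ gives ${\approx^+_\Z}\leq_B{\approx^+_{F_\infty}}$.
Suppose $f$ were a Borel reduction of $\approx^+_{F_\infty}$ to
$\equiv_m$. By Proposition~\ref{prop:tensor}, $x\mapsto f(\pi_x)$ would be
a Borel homomorphism from $\R^\N/\ell_1^0$ to $\equiv_m$ with
$f(\pi_{x-e_0})\not\equiv_m f(\pi_x)$ for every $x$. This contradicts
Proposition~\ref{prop:sum}, so the middle inequality is strict.

The last equivalence is a routine coding, as in \cite[Section~7]{Wang}. A
representation of $F_\infty$ is a sequence $U=(U_j)_{j\geq1}$ of
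unitaries. To reduce $\simeq_u$ to $\approx^+_{F_\infty}$, send an
operator to the Cayley transforms of its real and imaginary parts,
followed by identities.

In the other direction, work on $\bigoplus_{j\geq0}\Hil\cong\Hil$. Let
$\Delta$ be the scalar $2^{-j}$ on the $j$th summand. Let $B_U$ be the
bounded self-adjoint operator whose only nonzero blocks on or above the
diagonal are $2^{-j}I$ at $(0,j)$ and $2^{-j}U_j$ at $(j,j+1)$, for
$j\geq1$. The map $U\mapsto\Delta+iB_U$ is Borel and preserves unitary
equivalence. Suppose a unitary conjugates $\Delta+iB_U$ to $\Delta+iB_V$.
Taking real parts shows that it commutes with $\Delta$, so it has the
form $\bigoplus_jW_j$. The blocks $(0,j)$ then force $W_j=W_0$, and the
blocks $(j,j+1)$ give $W_0U_jW_0^*=V_j$ for all $j$. So the map is a
reduction.
\end{proof}

\end{document}
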